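\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Stable Spin Precession at Every Rational Fraction of Equilibrium Magnetization in Superfluid $^3$He-B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spatially uniform equations of spin dynamics of superfluid $^3$He-B are shown to have stable CW NMR states with magnetization $S\approx pS_{\rm eq}$ for every reduced fraction $p=a/b$ with $0<p<1$ and $b\ge3$. In this interval only $p=1/2$ was known. The potential which locks the state $a/b$ appears in order $\lceil b/2\rceil$ of the dipole interaction. We calculate it for all $a/b$ and prove that it is nonzero. We also find the sharp relaxation threshold and the oscillation modes of each state. Arbitrarily many of the states coexist when dissipation is weak enough.
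\end{abstract}

\maketitle

Superfluid $^3$He-B supports several kinds of coherent spin precession \cite{review}. In the Brinkman-Smith mode \cite{BS} and in the homogeneously precessing domain the spin has its equilibrium magnitude $S_{\rm eq}$. If instead $S=pS_{\rm eq}$, the order parameter turns about ${\bf S}$ at $p$ times the Larmor frequency, and the two motions can resonate. Averaging of the dipole energy in first order gives resonances at $p=1$ \cite{Fomin78} and at $p=1/2$ and $2$ \cite{KV}. Dmitriev {\it et al.} \cite{Dmitriev} observed stable half-magnetization (HM) states, together with a state with $p\approx0$. Later measurements \cite{later} and theory \cite{KSV,KS} developed these cases. The general resonance condition, that $p$ be rational, is stated in Ref.~\cite{KS}, but the dipole energy contains no harmonics which could lock other fractions in first order. To our knowledge no stable state at another fraction has been derived or observed.

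Here we show that the HM state is the first member of an infinite family, with one {\it fractional-magnetization} (FM) state for each rational $0<p<1$. The main difficulty is that the fraction $a/b$ requires perturbation theory of order $\lceil b/2\rceil$, where the many contributions might cancel. We reduce the calculation to a recursion which has no negative terms. We then include pumping and relaxation and prove that the FM states are attractors. The results are analytical, and the new states are a prediction.

{\it Model}.--We use the uniform Leggett equations with Leggett-Takagi relaxation in hydrodynamic form \cite{LT} and a circularly polarized RF field. As in the simulations of Ref.~\cite{Dmitriev}, wall relaxation is represented by a bulk time $T_1$, which we take to be isotropic. Time, field and spin are measured in units of $1/\omega_{\rm RF}$, $\omega_{\rm RF}/\gamma$ and $\chi\omega_{\rm RF}/\gamma^2$, where $\gamma$ is the gyromagnetic ratio and $\chi$ the susceptibility. Thus $S_{\rm eq}=\omega_L/\omega_{\rm RF}$, with $\omega_L$ the Larmor frequency. The order parameter is a rotation $R$ by an angle $\theta$ about $\hat{\bf n}$. When both spin and orbital axes rotate with the RF field, the equations are autonomous:
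\begin{equation}
\dot{\bf S}={\bf S}\times\tilde{\bf H}+{\bf T}-\nu({\bf S}-S_{\rm eq}\hat{\bf z}),\qquad
\dot R=[{\bf S}-\tilde{\bf H}+\kappa{\bf T}]R-R[\hat{\bf z}].
\label{eom}
\end{equation}
Here $[{\bf v}]$ is the matrix of the operation ${\bf v}\times$, $\nu=1/(\omega_{\rm RF}T_1)$, and the dipole torque is
\[
{\bf T}=-\eps\,U'(\theta)\,\hat{\bf n},\qquad
U=\left({\rm Tr}\,R-\tfrac12\right)^2,\qquad
\eps=\frac{2}{15}\frac{\Omega_B^2}{\omega_{\rm RF}^2},
\]
where $\Omega_B$ is the longitudinal resonance frequency. The Leggett-Takagi coefficient $\kappa$ gives that resonance the width $\kappa\Omega_B^2/\omega_{\rm RF}$. We put $\Gamma=\kappa\eps$. With $h$ the RF amplitude, the effective field is
\[
\tilde{\bf H}=(S_{\rm eq}-1)\hat{\bf z}+h\hat{\bf x}=\eta\,\hat{\bf e},\qquad
\hat{\bf e}=(\sin\beta_0,0,\cos\beta_0).
\]
We allow either sign of $\eta$, that is, of the frequency shift. The sign of $h$ is a choice of RF phase. We assume that $s_0=\cos\beta_0$ obeys $1/\sqrt3<s_0<1$, which means $0<\gamma H_{\rm RF}<\sqrt2\,|\omega_L-\omega_{\rm RF}|$.

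Without relaxation Eqs.~(\ref{eom}) have the Hamiltonian
\begin{equation}
K=K_0+\eps U,\qquad K_0=\tfrac12S^2-\tilde{\bf H}\cdot{\bf S}-L_z,\qquad {\bf L}=R^{-1}{\bf S}.
\end{equation}
We write $R=R_S\,R_z(\psi)R_y(-\beta_L)R_z(\phi)$, where $R_S=R_z(\alpha)R_y(\beta)$ turns $\hat{\bf z}$ to the direction of ${\bf S}$. The canonical pairs are $(\alpha,S_z)$, $(\psi,S)$ and $(\phi,L_z)$. Let $s=S_z/S=\cos\beta$ and $l=L_z/S=\cos\beta_L$. The trace of $R$ in the spin-$\frac12$ representation is $2\cos(\theta/2)=u+\bar u$, where
\begin{equation}
u=u_++u_-,\qquad u_\pm=A_\pm e^{i[\psi\pm(\alpha+\phi)]/2},\qquad
A_\pm=\tfrac12\sqrt{(1\pm s)(1\pm l)}.
\label{u}
\end{equation}
Hence $U=[(u+\bar u)^2-\frac32]^2$ is a sum of harmonics $U_m\propto e^{im\psi}$ with $|m|\le2$. The two highest are
\begin{equation}
U_2=u^4,\qquad U_1=u^2(4u\bar u-3).
\label{U12}
\end{equation}
The average of $U$ over $\psi$ and $\phi$ is $\overline U=\frac54+P_2(s)P_2(l)$, with $P_2(s)=(3s^2-1)/2$.

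{\it Precessing States}.--At $\eps=0$, and without relaxation, there is a motion with ${\bf S}=S\hat{\bf e}$, $\dot\psi=S-\eta$ and $\dot\phi=-1$. Let $p=a/b$ be a reduced fraction with $0<p<1$, and put
\[
k=\lceil b/2\rceil,\qquad d=b-a,\qquad S_*=p+\eta,\qquad \Phi=b\psi+a\phi .
\]
The phase $\Phi$ is stationary at $S=S_*$. We now state the two results, which are derived in the following sections.

(I) The averaged Hamiltonian first depends on $\Phi$ in order $\eps^k$, through a term $2\eps^kW\cos\Phi$. At ${\bf S}=S_*\hat{\bf e}$ its amplitude is $W=W_p(s_0,l)+O(\eta)$, where
\begin{equation}
W_p(s,l)=(-1)^{k-1}C_p\,A_+^{b+a}A_-^{b-a}\times
\begin{cases}1,& b\ \text{even},\\ (s-\frac p2)(l-\frac p2),& b\ \text{odd}.\end{cases}
\label{W}
\end{equation}
The number $C_p$ is {\it strictly positive}. It equals $2^kB_{kd}/b$ for even $b$ and $2^{k-1}B_{k,d+1}$ for odd $b$, where
\begin{equation}
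B_{1r}=\binom4r,\qquad
B_{jr}=\frac12\sum\Big(\frac1{\lambda_{j'r'}}-\frac1{\lambda_{j''r''}}\Big)^2B_{j'r'}B_{j''r''},\qquad
\lambda_{jr}=r-2j(1-p).
\label{rec}
\end{equation}
The sum runs over ordered pairs with $j'+j''=j$, $r'+r''=r$, $j',j''\ge1$ and $r',r''\ge0$. The first- and second-order values are
\[
C_{1/2}=4,\qquad C_{2/3}=\frac{243}4,\qquad C_{3/4}=64,\qquad
C_{1/3}=\frac{49329}{50},\qquad C_{1/4}=\frac{3520}9 .
\]
For $p=1/2$ and $\Phi=\pi$, the energy $\eps(\overline U+2W_p\cos\Phi)$ is the known HM potential \cite{KV}, Eq.~(4) of Ref.~\cite{Dmitriev}. Since $s_0>1/\sqrt3>p/2$, we have $W_p(s_0,0)\ne0$ for every $p$.

(II) Fix $p$ with $b\ge3$, the angle $\beta_0$, and any exponent $M\ge2$. Fix a sufficiently small $\eta\ne0$. Let $\eps\to0$ with
\begin{equation}
\eps^M\le\nu=O(\eps^2),\qquad \nu/\Gamma\to0,\qquad \eps\Gamma/\nu\to0 .
\label{regime}
\end{equation}
In this regime Leggett-Takagi relaxation orients ${\bf L}$, while $T_1$ dominates the relaxation of ${\bf S}$. With $W$ taken at $l=0$, define
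\begin{equation}
\Lambda=\frac{\nu|D|}{2b\,\eps^k|W|},\qquad D=S_{\rm eq}s_0-S_*=s_0-p-\eta\sin^2\beta_0 .
\label{Lambda}
\end{equation}
If $\Lambda\le{\rm const}<1$, then for small $\eps$ Eqs.~(\ref{eom}) have an exponentially attracting periodic orbit on which $\Phi$ is locked and
\begin{equation}
{\bf S}=(p+\eta)\,\hat{\bf e}+O(\eps),\qquad l=O(\nu/\Gamma).
\label{state}
\end{equation}
Thus $S/S_{\rm eq}=p+O(\eta)$, and ${\bf L}$ is nearly perpendicular to the static field. The period is $2\pi b\,[1+O(\eps)]$. To leading order in both real and imaginary parts, the five nontrivial Floquet exponents are
\begin{equation}
-\frac\nu2\pm i\omega_p,\qquad
-\nu\Big(1+\frac D{2S_*}\Big)\pm i\eta,\qquad
-3P_2(s_0)\Gamma,
\label{exp}
\end{equation}
where $\omega_p^2=2b^2\eps^k|W|\sqrt{1-\Lambda^2}$. The threshold is sharp: if $\Lambda\ge{\rm const}>1$, no solution stays for all $t>0$ in the region $|{\bf S}-S_*\hat{\bf e}|\le\eps^{1/2}$, $|l|\le1/2$.

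{\it Resonant Dipole Energy}.--Near the resonance we measure the direction of ${\bf S}$ from $\hat{\bf e}$, by taking $R_S=R_y(\beta_0)R_z(\alpha')R_y(\beta')R_z(-\alpha')$. This shifts $\psi$ by a function of that direction, which vanishes at $\hat{\bf e}$. The pair $(\alpha,S_z)$ is replaced by the canonical nutation amplitude $\zeta=[S(1-\cos\beta')]^{1/2}e^{i\alpha'}$. With $\sigma=S-S_*$ we have, up to a constant,
\[
K_0=p\sigma+\tfrac12\sigma^2+\eta|\zeta|^2-L_z .
\]

Consider the region $\sigma,\zeta=O(\eps^{1/2})$, with $l$ bounded away from $\pm1$. After $\sigma$ and $\zeta$ are rescaled by $\eps^{1/2}$, the motion is an $O(\eps^{1/2})$ perturbation of the linear flow $\dot\psi=p$, $\dot\phi=-1$, $\dot\zeta=-i\eta\zeta$. Each order of the perturbation is a polynomial in $\sigma,\zeta,\bar\zeta$ and a trigonometric polynomial in $\psi,\phi$. The normal form theorem \cite{SVM} therefore applies. For any $N$, a change of variables close to the identity removes all terms which oscillate under the linear flow, up to a remainder which is $O(\eps^N)$ together with its first two derivatives. For the Hamiltonian part the change can be chosen canonical.

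The frequencies of the terms are $mp-n-q\eta$, where $m$ and $n$ label the harmonics of $\psi$ and $\phi$, and the integer $q$ is bounded at given $N$. We choose $\eta\neq0$ so small that $|q\eta|<1/b$. A term then survives only if $q=0$ and $(m,n)$ is a multiple of $(b,a)$. In order $\eps^j$ one has $|m|\le2j$, so $\Phi$ first appears at $j=k$, and only with $m=\pm b$. We use the canonical pairs $(\Phi,S/b)$ and $(\phi,J)$, where $J=L_z-pS=S(l-p)$. At $\zeta=0$ the averaged Hamiltonian is
\begin{equation}
\overline K=\tfrac12\sigma^2-J+\eps K_1(S,J;\eps)+2\eps^kW(S,J)\cos\Phi+O(\eps^{k+1}),
\label{NF}
\end{equation}
with $K_1=\overline U+O(\eps)$. There is no $\sin\Phi$ term, because $K$ is even under simultaneous reversal of $\psi$, $\phi$ and $\alpha'$.

Every contribution to $We^{i\Phi}$ is built from $k$ factors $U_{m_i}$ with $\sum m_i=b$ and $m_i\le2$. For even $b$ all factors are $U_2$. For odd $b$ exactly one is $U_1$ and the rest are $U_2$. All intermediate harmonics thus have $0<m<b$, and their divisors $mp-n-q\eta$ stay away from zero as $\eta\to0$. Therefore $W$ is regular at $\eta=0$, and its value there can be found by applying the same canonical procedure to
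\[
K'=\tfrac12S^2-L_z+\eps(g_2U_2+g_1U_1).
\]
The constants $g_1,g_2$ count the factors: $W\propto g_2^k$ for even $b$ and $W\propto g_2^{k-1}g_1$ for odd $b$. Since $K'$ is complex, its solutions are understood as power series in $\eps$, with $\bar u=A_+^2/u_++A_-^2/u_-$. Keeping only one-sided harmonics in order to obtain a sign-definite series is an idea used by Greene and Percival for the standard map \cite{GP}.

Let $\mathcal C$ be the canonical map which normalizes $K'$, so that $\overline{K'}=K'\circ\mathcal C=K_0+O(\eps^k)$. Differentiation with respect to $g_m$ gives
\[
\partial\overline{K'}/\partial g_m=\eps U_m\circ\mathcal C+\{\overline{K'},Z\},
\]
where $Z=O(\eps)$ generates the variation of $\mathcal C$. Through order $\eps^k$ the bracket equals $\{K_0,Z\}$. Its time average $\av{\dots}$ over the closed unperturbed orbit with $S=p$, $\alpha=0$ is zero. At $g_2=1$, $g_1=0$ we obtain, in order $\eps^k$,
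\begin{equation}
\eps^kW_pe^{i\Phi}=
\begin{cases}\av{\eps U_2}/k,& b\ \text{even},\\ \av{\eps U_1},& b\ \text{odd}.\end{cases}
\label{HF}
\end{equation}
The averages are taken on the image of that orbit under $\mathcal C$. This image is the series solution for the Hamiltonian
\[
K_+=\tfrac12S^2-L_z+E,\qquad E=\eps u^4,
\]
in which corrections of order $\eps^j$ carry the factor $e^{2ij\psi}$. Their frequencies $2jp-n$ are nonzero for $1\le j<k$, and also for $j=k$ if $b$ is odd. To these orders the series exists, and every integral of motion of $K_+$ keeps its unperturbed value.

{\it Even-Denominator Modes}.--The motion generated by $K_+$ is simple because $u_+$ and $u_-$ commute. Indeed, $A_\pm^2=(S\pm S_z)(S\pm L_z)/4S^2$, so that
\[
\{\ln u_+,\ln u_-\}=\tfrac i2(\partial_S+\partial_{S_z}+\partial_{L_z})\ln A_-
-\tfrac i2(\partial_S-\partial_{S_z}-\partial_{L_z})\ln A_+
=-\frac{i}{2S}+\frac i{2S}=0 .
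\]
Hence $E$ drops out of the equations for $u_\pm$, which read $\dot u_\pm=\frac i2(S\mp1)u_\pm$. Introduce
\[
\rho=\frac{u_-}{u_+},\qquad w=\frac1{u_+u_-},\qquad \tau=\frac{1-\rho}{1+\rho}.
\]
Hamilton's equations give
\begin{equation}
\begin{gathered}
\dot\rho=i\rho,\qquad \dot w=-iSw,\qquad \dot\tau=-\tfrac i2(1-\tau^2),\\
\dot S=-2iE,\qquad \dot S_z=\dot L_z=-2iE\tau,\qquad \dot E=2i(S-\tau)E .
\end{gathered}
\label{flow}
\end{equation}

In particular $\rho$ is unperturbed. Write $w=w_0(1-v)$ and $\xi=-2\eps u_{+0}^4$, where the index 0 marks unperturbed values. Since $u_+^2=1/(w\rho)$, we have $-2E=\xi(1+\rho)^4/(1-v)^2$. The equation $d^2\ln w/dt^2=-2E$ becomes
\begin{equation}
-\ddot v=\xi(1+\rho)^4+\dot v^2-v\ddot v .
\label{bil}
\end{equation}
We expand $v=\sum_{j\ge1,\,r\ge0}v_{jr}\xi^j\rho^r$. The monomial $\xi^j\rho^r$ has the frequency $\lambda_{jr}$. Two monomials with frequencies $\lambda'$ and $\lambda''$ enter $\dot v^2-v\ddot v$, after symmetrization, with the weight
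\[
-\lambda'\lambda''+\tfrac12(\lambda'^2+\lambda''^2)=\tfrac12(\lambda'-\lambda'')^2 .
\]
Therefore $\lambda_{jr}^2v_{jr}=B_{jr}$, with $B_{jr}$ given by Eq.~(\ref{rec}).

No term in Eq.~(\ref{rec}) is negative. We claim that, for either parity of $b$,
\begin{equation}
B_{jr}>0\qquad\text{for}\quad 1\le j\le k,\quad 1\le r\le4j-1 .
\label{pos}
\end{equation}
For $j=1$ this holds even for $0\le r\le4$. For $j=2$, each $r$ from 1 to 7 is a sum of two different integers between 0 and 4, and the corresponding frequencies differ. For $j\ge3$, write $r=r'+r''$ with $1\le r'\le4j-5$ and $0\le r''\le4$. By induction $B_{j-1,r'}B_{1r''}>0$. The two frequencies differ by an integer plus $2(j-2)p$, which is not an integer because $0<2(j-2)<b$. This proves (\ref{pos}).

For $b=2k$ the frequency $\lambda_{kd}$ vanishes. If $v$ is kept through order $\eps^{k-1}$, the residual of Eq.~(\ref{bil}) gives
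\[
-2E-\frac{d^2\ln w}{dt^2}=\sum_rB_{kr}\xi^k\rho^r+O(\eps^{k+1}).
\]
Averaging leaves $-2\av E=B_{kd}\xi^k\rho^d$. On the unperturbed orbit $\xi^k\rho^d=(-2\eps)^kA_+^{b+a}A_-^{b-a}e^{i\Phi}$. Equation~(\ref{HF}) now yields the first line of Eq.~(\ref{W}), and $C_p>0$ by (\ref{pos}).

{\it Odd-Denominator Modes}.--For $b=2k-1$ we need the average of $U_1$ on the same solution. We may take $s+l\ne0$, so that $|\rho|\ne1$ and $\tau$ is finite; the remaining case follows by continuity. Equation~(\ref{u}) gives
\[
u\bar u=1+\frac{(s-\tau)(l-\tau)}{1-\tau^2},\qquad u^2w=\frac4{1-\tau^2},
\]
and hence $\eps U_1=Ew\,[\frac14(1-\tau^2)+(s-\tau)(l-\tau)]$. Let $P=\frac12S^2+E$. By Eqs.~(\ref{flow}), $\dot P=\tau\dot S=\dot S_z=\dot L_z$. There are thus two integrals of motion,
\[
c_S=S_z-P=p\,(s-\tfrac p2),\qquad c_L=L_z-P=p\,(l-\tfrac p2),
\]
where the right sides contain the unperturbed $s$ and $l$. With $Q=P/S-\tau$ we find
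\begin{equation}
\eps U_1=Ew\Big[Q^2+\frac{1-\tau^2}4\Big]+(c_S+c_L)\frac{EwQ}S+c_Sc_L\frac{Ew}{S^2}.
\label{U1}
\end{equation}

Equations~(\ref{flow}) also give the three identities
\[
\frac d{dt}\frac wS=2i\Big(\frac{Ew}{S^2}-\frac w2\Big),\qquad
\frac d{dt}\frac{Ew}S=2i\,\frac{EwQ}S,\qquad
\frac d{dt}(EwQ)=2iEw\Big[Q^2+\frac{1-\tau^2}4\Big].
\]
The third follows from the second and from $d(SQ)/dt=-S\dot\tau$. The first two terms of Eq.~(\ref{U1}) are therefore derivatives of periodic functions, and
\begin{equation}
\av{\eps U_1}=\tfrac12c_Sc_L\av w .
\label{odd}
\end{equation}
The factor $w_0$ has frequency $-p$. Through order $\eps^k$ the only term of $v$ with frequency $p$ is $(j,r)=(k,d+1)$. Thus
\[
\av w=-\frac{B_{k,d+1}}{p^2}\,(-2\eps)^kA_+^{b+a}A_-^{b-a}e^{i\Phi}.
\]
With Eqs.~(\ref{HF}) and (\ref{odd}) this gives the second line of Eq.~(\ref{W}). Again $C_p>0$ by (\ref{pos}), which completes the proof of (I).

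{\it Stability}.--We now restore $\eta$ and the relaxation terms. Conditions (\ref{regime}) imply $\nu\ll\Gamma\ll\eps$. We first average each relaxation term separately.

The Leggett-Takagi term leaves ${\bf S}$ fixed and moves $R$ down the gradient of $U$ at the rate $\Gamma$. At fixed ${\bf S}$ the metric on rotations is $d\beta_L^2+d\psi^2+d\phi^2+2l\,d\psi\,d\phi$. Hence $\dot l=-\Gamma(1-l^2)\partial_lU$, while $\dot\psi$ and $\dot\phi$ are combinations of $\partial_\psi U$ and $\partial_\phi U$ with coefficients depending only on $l$. All harmonics have $|m|\le2<b$. At $\zeta=0$ the only term which survives averaging is $\dot l=-Gl(1-l^2)$, where $G=3P_2(s_0)\Gamma>0$.

The $T_1$ term changes ${\bf S}$ at fixed $R$. The matrix $R_S^{-1}R$ then rotates with an angular velocity which depends only on ${\bf S}$. By Euler's kinematic relations, $\dot l$ and $\dot\phi$ contain only $m=\pm1$, and $\dot\psi$ has in addition an $O(\nu)$ term independent of $\psi$ and $\phi$. The mean of $\dot l$ is zero, and at $\zeta=0$ we have $\dot S=\nu(D-\sigma)$. To find the damping of nutation, write $\zeta=S_\perp/(S+{\bf S}\cdot\hat{\bf e})^{1/2}$, where $S_\perp$ is the complex component of ${\bf S}$ normal to $\hat{\bf e}$. The part of $\dot\zeta$ linear in $\zeta$ is then $-\nu[1+(D-\sigma)/2S]\,\zeta$.

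Next we apply the canonical transformation leading to Eq.~(\ref{NF}), followed by a transformation of size $O(\Gamma)$ which removes the oscillating dissipative terms. Each factor $\eps$, $\nu$ or $\Gamma$ carries at most two harmonics of $\psi$. Beyond the averages just found, the surviving dissipative terms are therefore $O(\eps\Gamma)=o(\nu)$, and their $\Phi$-dependent parts are $O(\eps^{k-1}\Gamma)$. The same bounds hold for their derivatives.

For the moment we omit the $O(\eps^N)$ remainder. The equations are then independent of $\phi$ and invariant under changes of the phase of $\zeta$. The plane $\zeta=0$ is invariant, and on it
\begin{equation}
\begin{aligned}
\dot S&=-b\,\partial_\Phi\overline K+\nu(D-\sigma)+O(\eps\Gamma),\\
\dot\Phi&=b\,\partial_S\overline K+O(\nu),\\
\dot J&=-GSl(1-l^2)+\nu(l-p)(D-\sigma)+O(\eps\Gamma).
\end{aligned}
\label{slow}
\end{equation}
Suppose $\Lambda\le{\rm const}<1$. If $D\neq0$, this implies $\nu=O(\eps^k)$. In the exceptional case $D=0$ there is no threshold, and we assert (II) for $\nu=O(\eps^k)$. Divide the three right sides by $\eps^k$, $1$ and $G$. Up to corrections which tend to zero with their derivatives, they become
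\[
2bW\sin\Phi+\nu\eps^{-k}(D-\sigma),\qquad b\sigma,\qquad -Sl(1-l^2).
\]
These functions have a uniformly nondegenerate zero with $\sigma=l=0$, $|\sin\Phi|=\Lambda$ and $W\cos\Phi<0$. The implicit function theorem gives a nearby fixed point of Eqs.~(\ref{slow}). The last two equations show that there $\sigma=O(\eps)$ and $l=O(\nu/\Gamma)$.

In the linearized equations $\zeta$ decouples, and the Hamiltonian terms contribute only to its frequency. This gives the second pair of exponents in Eq.~(\ref{exp}). They are damped, since $2S_*+D=S_*+S_{\rm eq}s_0>0$.

Let $X$ be the Jacobian of Eqs.~(\ref{slow}) in the variables $(S,\Phi,J)$. The Hamiltonian contributions to $X_{11}+X_{22}$ cancel exactly. With $\simeq$ denoting equality up to a factor $1+o(1)$,
\begin{gather*}
X_{11}+X_{22}\simeq-\nu,\qquad X_{12}X_{21}\simeq-\omega_p^2,\qquad X_{33}\simeq-G,\qquad X_{21}\simeq b,\\
X_{11},X_{12},X_{13},X_{22}=O(\eps^k),\qquad X_{23}=O(\eps),\qquad
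X_{31}=O(\Gamma),\qquad X_{32}=O(\eps^{k-1}\Gamma).
\end{gather*}
Since $k\ge2$, the characteristic polynomial is
\begin{equation}
(\mu-X_{33})(\mu^2+\nu'\mu+\omega'^2)+O(\eps^k\Gamma)\,\mu+O(\eps^{k+1}\Gamma),
\end{equation}
where $\nu'\simeq\nu$ and $\omega'^2\simeq\omega_p^2$. At $\mu=X_{33}\pm c\,\eps\Gamma$ the quadratic factor exceeds $\omega'^2$, because $\Gamma\gg\nu$. For a large constant $c$ the first term dominates there, and the polynomial changes sign between the two points. One root is therefore $X_{33}+O(\eps\Gamma)\simeq-G$. The other two have the sum $-\nu'+O(\eps\Gamma)\simeq-\nu$ and a product $\simeq\omega_p^2$. As $\nu\ll\omega_p$, they are the first pair in Eq.~(\ref{exp}).

It remains to restore the remainder. We use $-\phi$, which advances at the rate $1+O(\eps)$, as time. The remainder is then a $2\pi b$-periodic perturbation of a five-dimensional autonomous system. The Jacobian of that system is bounded, and its eigenvalues have real parts below $-c'\nu$ for some $c'>0$. Its propagator is thus $O(\nu^{-4}e^{-c'\nu t/2})$. Choose $N>10M$, so that $\nu^{-5}\eps^{N/2}\to0$. The variation-of-constants formula is a contraction on periodic functions within a distance $\eps^{N/2}$ of the fixed point, and gives an exact periodic solution. The monodromy matrix changes by $O(\eps^{N/2})$, so its eigenvalues change by at most $O(\eps^{N/10})=o(\nu)$. The return to the original variables is an $O(\eps)$ displacement. This proves Eqs.~(\ref{state}) and (\ref{exp}).

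Finally, let $\Lambda\ge{\rm const}>1$, and suppose that a solution stays in the region specified in (II). There $|\zeta|^2=O(\eps)$, so the leading terms of Eqs.~(\ref{slow}) are unchanged. For any fixed small $\delta>0$, $\dot J$ has the sign of $-l$ and a magnitude of order $\Gamma$ whenever $|l|\ge\delta$. Since $l=p+J/S_*+O(\eps^{1/2})$, eventually $|l|\le2\delta$. The resonant torque is then at most $[1+O(\delta)+o(1)]\,\nu|D|/\Lambda$, and cannot balance $\nu D$. Hence $\dot S$ keeps one sign and is bounded away from zero, which contradicts the boundedness of $S$. This completes the proof of (II).

{\it Discussion}.--The FM states coexist. Take an integer $n\ge2$, $\nu=\eps^{n+1/2}$ and $\Gamma=\eps^n$. Conditions (\ref{regime}) hold, and $\Lambda\to0$ whenever $k\le n$. All reduced fractions with $3\le b\le2n$ are then attractors at the same field, pumping and relaxation rates. Their number grows as $12n^2/\pi^2$. The balance of a resonant torque against a dissipative one is familiar from the spin-orbit locking of planets \cite{GoP}, and the proliferation of attractors at weak damping is known in other driven systems \cite{multi}. What is specific to $^3$He-B is the exact amplitude (\ref{W}), which shows that no fraction is missing.

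For small $\beta_0$ one has $W\propto\beta_0^{\,b-a}$, which favors the sequence $p=1-1/b=\frac12,\frac23,\frac34,\dots$. For its even members the recursion can be solved. Since $B_{j0}=0$ for $j\ge2$, Eq.~(\ref{rec}) reduces to
\[
B_{j1}=\frac{b^2}{4}\Big(\frac{b-2j+4}{b-2j+2}\Big)^2B_{j-1,1},
\qquad\text{whence}\qquad
C_{1-1/b}=\frac4b\Big(\frac b{\sqrt2}\Big)^{b}.
\]
For small $\beta_0$ and $\eta$ the condition $\Lambda<1$ reads, in ordinary units,
\begin{equation}
\frac1{T_1}<\frac{27}{100}\,\beta_0\frac{\Omega_B^4}{\omega_{\rm RF}^3}\quad(p=\tfrac23),\qquad
\frac1{T_1}<\frac{256}{225}\,\beta_0\frac{\Omega_B^4}{\omega_{\rm RF}^3}\quad(p=\tfrac34).
\label{thr}
\end{equation}
As an estimate, take $\beta_0=0.2$ and the values $\omega_{\rm RF}/2\pi=460$~kHz and $T_1=0.5$~s used in the simulations of Ref.~\cite{Dmitriev}. Equation~(\ref{thr}) then requires $\Omega_B/2\pi$ above about 28~kHz and 19~kHz, respectively. One also needs $\kappa\eps^2\ll\nu$, and hence $\kappa\ll\eps^{k-2}$. For $b=3,4$ this asks for small $\kappa$. For larger denominators it is a severe restriction, so $2/3$ and $3/4$ are the natural states to look for.

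An FM state can be identified by the pulsed measurement of $S$ used in Ref.~\cite{Dmitriev}. In CW NMR its dispersion signal is $S_x\approx p\sin\beta_0$. The absorption follows from the energy balance over one period. With ${\bf H}=S_{\rm eq}\hat{\bf z}+h\hat{\bf x}$,
\[
h\av{S_y}=\nu\av{({\bf S}-{\bf H})\cdot({\bf S}-S_{\rm eq}\hat{\bf z})}+\kappa\av{T^2}
\approx\nu\,(1-2p\cos\beta_0+p^2).
\]
The spin follows the RF field, whereas the order parameter repeats only after $b$ periods, apart from a slow drift of ${\bf L}$ about $\hat{\bf z}$.

The stability proved here is local and refers to the uniform equations (\ref{eom}) in the limit (\ref{regime}). We have not treated textures, decay into spin waves, magnetic distortion of the gap, or the counter-rotating RF component. Nor have we calculated the probability of capture during a field sweep. Fractions $p>1$ involve other harmonics of $U$ and are not covered by the positivity argument.

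{\it Conclusions}.--The dipole interaction in $^3$He-B can lock the magnetization at any rational fraction of $S_{\rm eq}$ between 0 and 1. The locking potential is given by Eq.~(\ref{W}), whose lowest case is the HM potential. With RF pumping and weak relaxation each new fraction is an attractor of the uniform spin dynamics, up to a threshold $1/(\omega_{\rm RF}T_1)\propto(\Omega_B/\omega_{\rm RF})^{2\lceil b/2\rceil}$ with a known coefficient. The states at $2/3$ and $3/4$ of the equilibrium magnetization offer the most direct experimental test.

\end{document}
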